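\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\dO}{\frac{d\Omega}{4\pi}}
\title{Dispersive constraint on the Isgur-Wise function for
  $\overline B\rightarrow D^{(*)}$ semileptonic decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Causality and unitarity in $\overline B\rightarrow
  D^{(*)}\pi\ell\overline\nu$ give, in the heavy-quark and chiral
  limits, an upper bound on the Isgur-Wise function $\xi(\omega)$ that
  lies below $[2/(1+\omega)]^{3/2}$ for all $\omega>1$.  It implies
  $-\xi'(1)\geq 3/4+g^2/(3h^2)$, where $g$ is the $B^*B\pi$ coupling and
  $h^2$ is a convergent integral over $S$-wave pion scattering.  With
  tree-level chiral amplitudes below 330 MeV this becomes
  $-\xi'(1)\geq(3+\pi g^2)/4\simeq 0.94$.
\end{abstract}

When the $b$ and $c$ quarks are infinitely heavy, the weak current
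changes the velocity of the heavy quark from $v$ to $v'$ without acting
on the light cloud around it \cite{iw}.  The hadronic amplitudes for
\begin{equation}
  \overline B(v)\longrightarrow D(v')\ell\overline\nu
  \qquad\mbox{and}\qquad
  \overline B(v)\longrightarrow D^*(v')\ell\overline\nu
\end{equation}
then reduce to the overlap of two clouds.  This defines the Isgur-Wise
function $\xi(\omega)$, with $\omega=v\cdot v'$, $\xi(1)=1$ and slope
parameter $\rho^2=-\xi'(1)$.

Bjorken's sum rule \cite{bj} requires $\rho^2\geq1/4$.  Bouzas and Gupta
\cite{bg} kept in it the $D^{(*)}\pi$ states with pion energy below a
cutoff ${\cal E}$.  Using tree-level chiral amplitudes they found, with
$\omega=\cosh\eta$ and $f_\pi=93$ MeV,
\begin{equation}
  \label{bg}
  \xi(\omega)\leq\left[\frac{1+\omega}{2}+\alpha\left(\omega-
  \frac{\eta}{\sinh\eta}\right)\right]^{-1/2},\qquad
  \alpha=\frac{3g^2{\cal E}^2}{32\pi^2f_\pi^2}.
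\end{equation}
Hence $\rho^2\geq1/4+2\alpha/3$, which is 0.263 for their inputs.
Uraltsev's sum rule \cite{ur} later gave $\rho^2\geq3/4$.  Le Yaouanc,
Oliver and Raynal \cite{lor,or} extended this to
\begin{equation}
  \label{bps}
  |\xi(\omega)|\leq\left(\frac{2}{1+\omega}\right)^{3/2},
\end{equation}
which is, to our knowledge, the strongest general bound available.  It
is attained in a unitary representation of the Lorentz group, so any
improvement needs dynamical input.  Gambino, Mannel and Uraltsev
\cite{gmu} observed that the $D^{(*)}\pi$ continuum moves QCD away from
this extreme case, and they estimated its effect with soft-pion
amplitudes.

We show here that the amplitude for emitting a pion of \emph{zero}
energy forces a finite gap below (\ref{bps}).  No approximation to the
decay amplitude at finite pion energy is needed.  We first add an
inelastic term to (\ref{bps}), and then bound that term from below by a
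dispersion relation in the pion energy.  As in \cite{bg,lor,or}, we work
in the heavy-quark limit and omit hard-gluon corrections.  The second
step also takes $m_\pi=0$, as in \cite{bg}, and uses the usual premises
of forward dispersion relations, microcausality and polynomial
boundedness.

The states of the cloud, for all velocities, lie in one Hilbert space
that carries a unitary representation $U$ of the Lorentz group
\cite{lor,or}.  Let $|v,u\rangle$ be the ground state, with
$j^P=\frac12^-$, isospin $\frac12$ and Pauli spinor $u$, brought to
velocity $v$ by a pure boost.  We take $v'$ at rest and $v$ along the $z$
axis, and put $C=\cosh(\eta/2)$, $S=\sinh(\eta/2)$.  Then $\langle
v',u'|v,u\rangle=C\xi(\omega)\,u'^\dagger u$.  For a null vector
$n=(1,\bn)$, we write $\bn_v$ for its direction in the rest frame of $v$.
The polar angles and solid angles in the two frames obey
\begin{equation}
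  \label{aberr}
  q\equiv n\cdot v=\omega-\sinh\eta\cos\theta
  =(\omega+\sinh\eta\cos\theta_v)^{-1},\qquad d\Omega=q^2d\Omega_v .
\end{equation}

The final states of the cloud, resonant or not, fall into two series,
\begin{equation}
  j^P=\tfrac12^-,\ \tfrac32^+,\ \tfrac52^-,\ldots
  \qquad\mbox{and}\qquad
  j^P=\tfrac12^+,\ \tfrac32^-,\ \tfrac52^+,\ldots
\end{equation}
Call the corresponding projectors $\Pi_1$ and $\Pi_2=1-\Pi_1$.  With
$\psi=|v,\uparrow\rangle$, the probability of a transition into the
second series is $W(\omega)=\|\Pi_2\psi\|^2$.  Our first task is to prove
that
\begin{equation}
  \label{first}
  \left(\frac{1+\omega}{2}\right)^{3/2}\xi(\omega)+\frac32\,W(\omega)
  \leq1 .
\end{equation}

We start from the integral representation of Refs.\
\cite{lor,or}.\footnote{See Eqs.\ (61)--(64) of \cite{or}, where our
$\lambda$ and $\eta$ are called $\rho$ and $\tau$.}  There is a
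probability measure $\nu$, which may be taken on $\lambda\geq0$, such
that $C^3\xi=\int d\nu(\lambda)\,\phi_\lambda$ for all $\omega$, where
\begin{equation}
  \label{phi}
  \phi_\lambda=\frac{1}{2S}\int_0^\eta\! ds\,\cosh\frac s2\,
  \cos\lambda s=\frac{\cos z+2\lambda\,(C/S)\sin z}{1+4\lambda^2},
  \qquad z=\lambda\eta .
\end{equation}
To express $W$ through the same measure, we realize the principal series
on spinor functions $\Psi(\bn)$ with measure $d\Omega/4\pi$.  Rotations
act as usual, parity acts as $\Psi(\bn)\rightarrow-\Psi(-\bn)$, and the
boost to $v$ acts as
\begin{equation}
  \label{boost}
  (U_\lambda\Psi)(\bn)=q^{-3/2-i\lambda}\,
  (C-S\,\bs\cdot\bn\,\sigma_3)\,\Psi(\bn_v).
\end{equation}
The matrix in (\ref{boost}) is $q^{1/2}$ times the rotation that takes
$\bn_v$ to $\bn$, so $U_\lambda$ is unitary by (\ref{aberr}).  For constant
spinors, using $C-S\cos\theta=(1+q)/(2C)$ and $q=e^s$, one finds $\langle
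u'|U_\lambda u\rangle=C^{-2}\phi_\lambda\,u'^\dagger u$.  After averaging
over $\nu$, the constant spinors therefore have the same matrix elements
as the ground state for every Lorentz transformation, reflections
included.  The projector on each $j^P$ is an integral over rotations and
reflections, so these matrix elements determine $W$:
\begin{equation}
  \label{wint}
  W=\int d\nu(\lambda)\,W_\lambda,\qquad
  W_\lambda=\|\Pi_2U_\lambda u\|^2,\qquad u=\uparrow .
\end{equation}
In this realization $\Pi_1$ and $\Pi_2$ select $j=l+\frac12$ and
$j=l-\frac12$, where $l$ is the orbital angular momentum on the sphere.

For $\lambda=0$ these projectors commute with the boost.\footnote{This is
the conformal invariance of the Hardy space of the Dirac operator,
familiar in Clifford analysis.}  To see this, put $t=S/C$ and note that
$U_0u$ is the value at $\mathbf r=\bn$ of
\[
  \frac{1}{tC^2}\,\bs\cdot\nabla\,
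  \frac{1}{|\hat{\mathbf z}-t\mathbf r|}\,\sigma_3u .
\]
This function is annihilated by $\bs\cdot\nabla$ in the unit ball.  Since
$(\bs\cdot\mathbf r)(\bs\cdot\nabla)=r\partial_r-\bs\cdot\mathbf L$, its
Taylor term of degree $l$ has $j=l+\frac12$.  No term vanishes, because
on the positive $z$ axis the function equals $C^{-2}(1-tr)^{-2}u$.  The
Lorentz transforms of constant spinors thus span the range of $\Pi_1$,
which is consequently invariant.

By (\ref{aberr}) we have $U_\lambda u=U_0(au)$, where
$a(\bn)=(\omega+\sinh\eta\cos\theta)^{i\lambda}$.  Hence
$W_\lambda=\|\Pi_2\,au\|^2$.  Let $p_l$ be the squared norm of the $l$th
partial wave of $a$, so that $\sum p_l=1$.  The Clebsch-Gordan
coefficients give
\begin{equation}
  \label{wl}
  W_\lambda=\sum_l\frac{l}{2l+1}\,p_l ,
\end{equation}
and integrating $a$ and $|\nabla a|^2$ over the sphere gives
\begin{equation}
  \label{mom}
  p_0=\frac{\sinh^2\eta+\sin^2z}{(1+\lambda^2)\sinh^2\eta},\qquad
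  \sum_ll(l+1)p_l=2\lambda^2(\eta\coth\eta-1)\leq\frac23z^2 .
\end{equation}
Inequality (\ref{first}) will follow from
$W_\lambda\leq\frac23(1-\phi_\lambda)$.  Both sides vanish at $z=0$, and
we treat $z>0$ in three ranges.

(i) Let $z<\pi$, and put $d=1-\sin z/z$.  In (\ref{phi}) the weight
increases with $s$ while the cosine decreases, so $\phi_\lambda\leq1-d$.
We also have $p_0\geq(1-d)^2$.  Indeed, this is equivalent to
$\sin^{-2}z-z^{-2}\geq\eta^{-2}-\sinh^{-2}\eta$, and the partial-fraction
expansions show that the left side is at least $1/3$ and the right side
at most $1/3$.  Next, for integers $l\geq1$,
\[
  \frac{3}{10}+\frac{l(l+1)}{60}-\frac{l}{2l+1}
  =\frac{(l-1)(l-2)(2l+9)}{60(2l+1)}\geq0 .
\]
Equations (\ref{wl}) and (\ref{mom}) then yield
\[
  W_\lambda\leq\frac{3}{10}\,d(2-d)+\frac{z^2}{90}
  =\frac23\,d-\frac{6d+27d^2-z^2}{90}.
\]
Since $d\geq z^2/6-z^4/120\geq z^2/12$, the last numerator is at least
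$(3/16-1/20)z^4$.  Hence $W_\lambda\leq\frac23d\leq\frac23(1-\phi_\lambda)$.

(ii) For $\pi\leq z\leq3\pi/2$ we have $\phi_\lambda\leq0$ and
$W_\lambda\leq1/2$, which suffices.

(iii) Let $z>3\pi/2$, and put $\mu=4\lambda^2$.  From
$C^2/S^2\leq1+4/\eta^2$ and $z^2>16$ we get
\[
  \phi_\lambda^2\leq\frac{1+\mu C^2/S^2}{(1+\mu)^2}
  \leq\frac{\mu^2+16\mu+16}{16(1+\mu)^2}
  \leq\frac{(16+\mu)^2}{16(4+\mu)^2}.
\]
The last step is
$(\mu^2+16\mu+16)(\mu^2+8\mu+16)\leq(\mu^2+17\mu+16)^2$.  On the other
hand, $W_\lambda\leq(1-p_0)/2\leq\mu/(8+2\mu)$.  Together these give
$\phi_\lambda+\frac32W_\lambda\leq1$, which completes the proof of
(\ref{first}).

We now turn to the lower bound on $W$.  Denote by $|v,u;k\rangle_\pm$ the
out $(+)$ and in $(-)$ states made of the ground-state cloud and a pion
of momentum $k$, with measure $d^3k/[(2\pi)^32k^0]$.  They are coupled to
isospin $\frac12$ by $\tau^a/\sqrt3$, where $\tau^a$ are Pauli matrices.
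For any two velocities $v_1$, $v_2$ and a fixed $n$, define
\begin{equation}
  \label{T}
  T_\pm(E)=\begin{cases}
  {}_\pm\langle v_1,u_1;En|v_2,u_2\rangle, & E>0,\\[2pt]
  \langle v_1,u_1|v_2,u_2;|E|n\rangle_\pm , & E<0 .
  \end{cases}
\end{equation}
The heavy-quark current $J$ is a chiral singlet, so only the two pole
graphs survive as $E\rightarrow0$ \cite{chi,bg}.  Thus
$T_\pm(E)=T_0+O(E)$, where
\begin{equation}
  \label{soft}
  T_0=\frac{i\sqrt3\,g}{2f_\pi}\Big[
  \langle v_1,\bs\cdot\bn_{v_1}u_1|v_2,u_2\rangle-
  \langle v_1,u_1|v_2,\bs\cdot\bn_{v_2}u_2\rangle\Big].
\end{equation}
This low-energy theorem is exact in the limits considered.\footnote{The
sign of $g$ is immaterial.  Summing $|T_0|^2$ over final spins and
integrating over $E<{\cal E}$ gives $\alpha\xi^2(\omega-\eta/\sinh\eta)$,
in agreement with the normalization of (\ref{bg}).}

With the heavy-quark spinors and isospin factors removed, the reduction
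formula reads, for both signs of $E$,
\begin{equation}
  \label{lsz}
  T_\pm(E)=\pm i\int d^4x\,e^{iEn\cdot x}\,\theta(\pm x^0)\,
  \langle v_1,u_1|[\partial^2\pi(x),J(0)]|v_2,u_2\rangle ,
\end{equation}
up to a polynomial in $E$.  The commutator vanishes outside the light
cone, so $\pm n\cdot x\geq0$ in the integral.  As in forward Compton
scattering \cite{ggt}, $T_\pm$ is therefore the Fourier transform of a
tempered distribution supported on a half-line.  Moreover, the total
probability of the one-pion states cannot exceed one.  Applied to each
line of (\ref{T}), this shows that $\int d\Omega\int dE\,|E|\,|T_\pm|^2$ is
finite.  Since $T_\pm$ is bounded near $E=0$, it is square integrable for
almost every $\bn$.  By Titchmarsh's theorem it then obeys a dispersion
relation with \emph{no subtraction},
$T_0=\pm(i\pi)^{-1}\,\mathrm P\!\int dE\,T_\pm(E)/E$.  Averaging the two
signs, we obtain
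\begin{equation}
  \label{disp}
  T_0=\frac{1}{2\pi i}\int_0^\infty\frac{dE}{E}
  \Big[(T_+-T_-)(E)-(T_+-T_-)(-E)\Big].
\end{equation}

It is convenient to introduce, for any velocity $v$, the
vector\footnote{In the language of Weinberg's algebraic realization of
chiral symmetry \cite{we}, $\Phi$ is the result of acting on the ground
state with the axial charge for the direction $n$, averaged over $\bn$.
Dispersion sum rules for soft-pion amplitudes go back to \cite{ffr}.}
\begin{equation}
  \label{Phi}
  \Phi(v,u)=\int\dO\left\{g\,|v,\bs\cdot\bn_vu\rangle+
  \frac{f_\pi}{\sqrt3\,\pi}\int_0^\infty\frac{dE}{E}
  \Big(|v,u;En\rangle_+-|v,u;En\rangle_-\Big)\right\}.
\end{equation}
The angular average is always taken in the rest frame of $v'$.  Inserting
(\ref{soft}) in (\ref{disp}) and averaging over $\bn$ gives
\begin{equation}
  \label{herm}
  \langle\Phi(v_1,u_1)|v_2,u_2\rangle=
  \langle v_1,u_1|\Phi(v_2,u_2)\rangle .
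\end{equation}

Let us compute the norm of $\varphi=\Phi(v,\uparrow)$, with $v$ again
along $z$.  Expand $d\Omega/d\Omega_v=q^2=\sum_l(2l+1)\beta_lP_l(\cos
\theta_v)$.  Then $\beta_l=\int\dO P_l(\cos\theta_v)$, so $|\beta_l|\leq1$,
and (\ref{aberr}) gives
\begin{equation}
  \label{beta}
  \beta_0=1,\qquad
  \beta_1=-\frac{1}{\sinh\eta}\left(\omega-\frac{\eta}{\sinh\eta}\right),
  \qquad\sum_l(2l+1)\beta_l^2=\frac{4\omega^2-1}{3}.
\end{equation}
The first term of (\ref{Phi}) is $g\beta_1\psi$.  The second, which we
call $\varphi_\perp$, consists of scattering states at velocity $v$ and
is orthogonal to $\psi$.  Because $dE/E$ is scale invariant, it can be
evaluated in the rest frame of $v$.  There the phase space is
$(E\,dE/4\pi^2)(d\Omega_v/4\pi)$, and the in and out parts share the wave
function $4\pi f_\pi q^2/(\sqrt3E^2)$.  The weight of the partial wave
$(j,l)$ in $q^2\!\uparrow$ is $(j+\frac12)\beta_l^2$.  Write the elastic
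isospin-$\frac12$ element of the $S$ matrix as $1+2it_{jl}$.  Taking the
difference of out and in states multiplies the squared norm in that wave
by $2-2\,\mathrm{Re}(1+2it_{jl})=4\,\mathrm{Im}\,t_{jl}$, whether or not
inelastic channels are open.  Therefore
\begin{equation}
  \label{H}
  H(\omega)\equiv\|\varphi_\perp\|^2=\sum_{j,l}(j+\tfrac12)\,\beta_l^2\,
  h_{jl}^2,\qquad
  h_{jl}^2=\frac{16f_\pi^2}{3}\int_0^\infty\frac{dE}{E^3}\,
  \mathrm{Im}\,t_{jl}(E).
\end{equation}
Unitarity requires $0\leq\mathrm{Im}\,t_{jl}\leq1$.  Use this above an
arbitrary energy ${\cal E}$, and below it introduce the total cross
section $\sigma=(4\pi/E^2)\sum(j+\frac12)\,\mathrm{Im}\,t_{jl}$.  With
(\ref{beta}) we find
\begin{equation}
  \label{Hexact}
  H(\omega)\leq\frac{4f_\pi^2}{3\pi}\int_0^{\cal E}\frac{dE}{E}\,\sigma(E)
  +\frac{2(4\omega^2-1)}{9\pi y},\qquad
  y=\frac{{\cal E}^2}{4\pi f_\pi^2}.
\end{equation}
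Goldstone bosons have $\sigma=O(E^2)$ at threshold.  Hence $H$ is finite,
the $h_{jl}^2$ are uniformly bounded, and the energy integral in
(\ref{Phi}) converges in norm after the angular average.

Now let $R$ be a rotation or reflection that leaves $v'$ fixed, and write
$U(R)\psi=|Rv,u_R\rangle$.  The pion is pseudoscalar, and so is
$\bs\cdot\bn_v$.  It follows that $\Phi(Rv,u_R)=\det R\;U(R)\varphi$, and
(\ref{herm}) becomes
\begin{equation}
  \langle\varphi|U(R)|\psi\rangle=\det R\;\langle\psi|U(R)|\varphi\rangle .
\end{equation}
If we project on $j^P$ on the left, the factor $\det R$ produces the
projector on $j^{-P}$ on the right.  Reversing the parity at fixed $j$
exchanges the two series, so
$\langle\varphi|\Pi_2|\psi\rangle=\langle\psi|\Pi_1|\varphi\rangle$.  In
terms of the unit vector $\chi=(\Pi_1-\Pi_2)\psi$, this implies
$\mathrm{Re}\langle\chi|\varphi\rangle=0$.  Since
$\langle\chi|\psi\rangle=1-2W$, we arrive at the sum rule
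\begin{equation}
  \label{sr}
  g\beta_1(1-2W)=-\mathrm{Re}\langle\chi|\varphi_\perp\rangle .
\end{equation}
Only the part of $\chi$ orthogonal to $\psi$ contributes on the right, and
its squared norm is $1-(1-2W)^2$.  The Schwarz inequality gives
$g^2\beta_1^2(1-2W)^2\leq H\,[1-(1-2W)^2]$, so that
\begin{equation}
  \label{second}
  W(\omega)\geq\frac12-\frac12
  \left(1+\frac{g^2\beta_1^2}{H}\right)^{-1/2}.
\end{equation}

Combining (\ref{first}) and (\ref{second}), we reach our main result,
\begin{equation}
  \label{main}
  \xi(\omega)\leq G(\omega)\equiv\left(\frac{2}{1+\omega}\right)^{3/2}
  \left[\frac14+\frac34\left(1+\frac{g^2\beta_1^2(\omega)}{H(\omega)}
  \right)^{-1/2}\right].
\end{equation}
It remains valid if $H$ is replaced by any upper bound.  For $g\neq0$, the
finiteness of $H$ is enough to place $G$ strictly below the right side of
(\ref{bps}) at every $\omega>1$.\footnote{It is then also below (\ref{bg})
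whenever $\alpha\leq3/4$, because
$\omega-\eta/\sinh\eta\leq\frac23(\omega^2-1)$ and
$C^6-C^2\geq\frac12(\omega^2-1)$.}

Numerical values require information on pion scattering, and we give two
independent evaluations.  The first uses the chiral Lagrangian at tree
level for $E<{\cal E}$, the approximation adopted in \cite{bg}.  The cloud
then scatters like a static nucleon with axial coupling $g$ \cite{wt}:
\begin{equation}
  \label{tree}
  \left(t_{\frac12 0},\ t_{\frac12 1},\ t_{\frac32 1}\right)=
  \frac{E^2}{4\pi f_\pi^2}\left(1,\ -\frac{2g^2}{3},\ -\frac{g^2}{6}
  \right).
\end{equation}
Higher waves vanish, and $\mathrm{Im}\,t_{jl}=t_{jl}^2$ to leading order.
Using only unitarity above ${\cal E}$, Eq.\ (\ref{H}) gives
\begin{equation}
  \label{Hchi}
  H(\omega)\leq\frac{2}{3\pi}\left[y\left(1+\frac12g^4\beta_1^2\right)+
  \frac{4\omega^2-1}{3y}\right].
\end{equation}
The best choice at zero recoil is $y=1$, or ${\cal E}=330$ MeV, which is
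below the 500 MeV used in \cite{bg}.

The second evaluation avoids the chiral expansion at finite energy.  In
our notation, the Adler-Weisberger relation for heavy mesons \cite{cp} is
$1-g^2=\sum(j+\frac12)h_{jl}^2$ at leading order in $1/N_c$, where
isospin-$\frac32$ scattering drops out.  Since $|\beta_l|\leq1$,
\begin{equation}
  \label{HN}
  H(\omega)\leq1-g^2\qquad(N_c\rightarrow\infty).
\end{equation}
Lattice QCD gives $g=0.492(29)$ in the static and chiral limits
\cite{lat}.  Substituting $g=0.49$ in each formula, the bounds compare as
follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\xi(1.2)\leq$ & $\xi(1.5)\leq$ & $\rho^2\geq$\\
\hline
Eq.\ (\ref{bg}), ${\cal E}=500$ MeV \cite{bg} & 0.946 & 0.880 & 0.294\\
Eq.\ (\ref{bps}) \cite{ur,lor,or} & 0.867 & 0.716 & 0.750\\
Eq.\ (\ref{main}) with (\ref{HN}) & 0.851 & 0.690 & 0.855\\
Eq.\ (\ref{main}) with (\ref{Hchi}), $y=1$ & 0.846 & 0.690 & 0.939\\
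\hline
\end{tabular}
\end{center}

The last column comes from expanding at zero recoil.  There
$\beta_1^2\simeq\frac89(\omega-1)$, and (\ref{beta}) shows that $H$ tends
to the $S$-wave integral $h^2\equiv h_{\frac120}^2$.\footnote{A narrow
$\frac12^+$ doublet contributes to $h^2$ the square of its usual pion
coupling $h$.}  As $\xi(1)=G(1)$, Eq.\ (\ref{main}) implies
\begin{equation}
  \label{slope}
  \rho^2\geq\frac34+\frac{g^2}{3h^2}.
\end{equation}
At large $N_c$ the excess over $3/4$ is at least $g^2/[3(1-g^2)]$.  With
(\ref{Hchi}) it is at least $\pi g^2y/[2(1+y^2)]$, and for $y=1$ we get
\begin{equation}
  \label{slope2}
  \rho^2\geq\frac{3+\pi g^2}{4}\simeq0.94 .
\end{equation}
The known inequality $\xi''(1)\geq[4\rho^2+3(\rho^2)^2]/5$ \cite{or} then
raises the minimum curvature from $15/16$ to about 1.28.  Through
$\rho^2=\frac34+3\sum|\tau_{1/2}(1)|^2$ \cite{bj,ur}, Eq.\ (\ref{slope2})
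also requires the form factors for $\frac12^+$ states to satisfy
$\sum|\tau_{1/2}(1)|^2\geq\pi g^2/12\simeq(0.25)^2$.  This is close to
the lattice value $\tau_{1/2}(1)\simeq0.3$ for the lowest state
\cite{bwp}.

These bounds are stronger than what follows from adding soft pions
directly to Uraltsev's sum rule.  The $S$-wave part of (\ref{soft}),
integrated up to ${\cal E}$, gives an excess of $4\alpha/3=g^2y/(2\pi)$.
At the same cutoff ours is larger by the factor $\pi^2/(1+y^2)$, about
five at $y=1$, because (\ref{sr}) includes all resonant and multiparticle
states.  The direct estimate cannot reliably be increased by raising
${\cal E}$, since the $S$ wave in (\ref{tree}) exceeds the unitarity limit
for $y>1$.

Equations (\ref{main}) and (\ref{slope}) involve no approximation beyond
those stated at the outset, whereas (\ref{slope2}) is subject to
higher-order chiral corrections.  Their effect is easy to trace: if
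$\mathrm{Im}\,t_{\frac120}$ is at most $\kappa^2$ times its leading-order
value below 330 MeV, with $\kappa\geq1$, then $h^2\leq4\kappa/(3\pi)$ and
$g^2$ in (\ref{slope2}) is divided by $\kappa$.  For $\kappa=1.3$ one
still has $\rho^2>0.89$.  A determination of the $S$-wave amplitude would
remove this uncertainty.  A comparison with measured form factors would
also need the corrections from $m_\pi$, $1/m_Q$ and hard gluons, which we
have not computed.

\end{document}
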